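\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\strat}{\mathcal{S}\mathit{trat}}
\newcommand{\pstrat}{\mathcal{S}\mathit{et}^{t\Delta^{\mathrm{op}}}}
\newcommand{\spstrat}{\mathit{s}\mathcal{S}\mathit{et}^{t\Delta^{\mathrm{op}}}}
\newcommand{\Comp}{\mathscr{C}\mathit{omp}}
\newcommand{\ho}{\mathrm{h}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
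\DeclareMathOperator{\Real}{Real}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Model structures for coinductive $(\infty,\infty)$-categories]{Model structures for coinductive $(\infty,\infty)$-categories on (pre)stratified simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, by an explicit list of anodyne extensions, the fibrant objects of a cartesian model structure on stratified simplicial sets that presents coinductive $(\infty,\infty)$-categories. This extends the theorem of Ozornova and Rovelli on $n$-complicial sets to the limit case that they left open. Besides a marking condition, the fibrant objects satisfy a convergence condition: sequences of increasingly invertible cells have limits. No choice of walking equivalence can replace this condition, so the localization conjectured by Ozornova and Rovelli fails, even up to an abstract equivalence of homotopy theories.
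\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Roberts and Street proposed to encode a higher category by its simplicial nerve, together with a class of marked simplices that records composition. Verity \cite{Verity} turned this idea into a homotopy theory on the category $\strat$ of stratified simplicial sets. He and Riehl \cite{Riehl} singled out the \emph{$n$-complicial sets}, in which the marked simplices are exactly the equivalences and include everything above dimension $n$. These are defined by lifting properties against an explicit list of elementary anodyne extensions. Ozornova and Rovelli \cite[Theorem~A]{OR} proved that they are the fibrant objects of a cartesian model structure. Loubaton \cite{Loubaton} later showed that the resulting $\infty$-category $\Comp_n$ is that of $(\infty,n)$-categories.

There are two ways to let $n$ tend to infinity, because the inclusion $\Comp_n\subset\Comp_{n+1}$ has adjoints on both sides. The right adjoint discards the non-invertible $(n+1)$-cells, and the left adjoint $L_n$ inverts them. As in \cite{OR}, we call the limits of the two towers the \emph{inductive} and the \emph{coinductive} $(\infty,\infty)$-categories. The introduction of \cite{OR} makes a prediction for each. The first should be presented by the model structure for $\infty$-complicial sets. The second should be presented by a localization of that model structure at the nerve of a walking equivalence.

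The first prediction is now a theorem \cite{Loubaton,ORW3}. Towards the second, Ozornova--Rovelli--Walde \cite{ORW1} and Gepner--Heine \cite{GepnerHeine} proved that the coinductive theory is a reflective localization of the inductive one, and an explicit nontrivial complicial set that it contracts is studied in \cite{ORW2,ORW3}. Hence \emph{some} Bousfield localization of $\strat$ presents the coinductive theory. To extend the theorem of \cite{OR} to this case, one still has to find elementary anodyne extensions that characterize its fibrant objects. We do this here.

The list needs a condition of a new kind. Suppose that
\[
x_0\to x_1\to x_2\to\cdots
\]
is a sequence of arrows of $X$ and that, for each $n$, all but finitely many of them become invertible in $L_nX$. We call this a \emph{Cauchy sequence}. It is eventually constant in every $L_nX$, so it determines an object of $\lim_nL_nX$, which need not come from $X$. We construct a monomorphism
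\[
\kappa\colon C\to C^+
\]
of countable stratified simplicial sets that adjoins a limit to a generic Cauchy sequence. A complicial set is \emph{complete} if its coinductively invertible cells are marked and it has the right lifting property against all iterated suspensions of $\kappa$. Every $n$-complicial set with $n$ finite is complete.

\begin{thmA}
The category $\strat$ carries a cartesian model structure whose fibrant objects are precisely the complete complicial sets. Its weak equivalences are the maps that are $n$-complicial weak equivalences for every finite $n$, and it presents the coinductive $(\infty,\infty)$-categories. It is the localization of the model structure for $\infty$-complicial sets at the iterated suspensions of $\kappa$.
\end{thmA}

This is Theorem~\ref{main}. Quillen equivalent cartesian model structures on prestratified simplicial sets and spaces follow in Theorem~\ref{prestratified}. The proof rests on an intrinsic description of the coinductive $(\infty,\infty)$-categories among the inductive ones, which is part of Theorem~\ref{criterion}.

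\begin{thmB}
An inductive $(\infty,\infty)$-category $X$ is the limit of the tower $(L_nX)_n$ if and only if, in $X$ and in all its iterated hom-categories, every coinductively invertible arrow is invertible and every Cauchy sequence converges.
\end{thmB}

Localizing at a walking equivalence $K$ means inverting $K\to\Delta[0]$ or $K\to K^\sharp$, possibly together with suspensions, joins and products of these maps. All such maps are surjective on vertices. The next result, proved as Theorem~\ref{nogo} and Proposition~\ref{irredundant}, therefore disproves the second prediction for every choice of $K$.

\begin{thmC}
Let $S$ be a set of maps in $\strat$ that are all surjective on vertices, or that all have finite source and target. The localization at $S$ of the model structure for $\infty$-complicial sets does not present an $\infty$-category equivalent to the coinductive $(\infty,\infty)$-categories. Moreover, none of the iterated suspensions of $\kappa$ can be omitted from Theorem~A.
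\end{thmC}

For $S=\varnothing$, this shows that there is no equivalence at all between the inductive and the coinductive theories. That the canonical comparison is not an equivalence is known \cite{ORW1,ORW3}.

\subsection*{Relation to earlier work}
Coinductive invertibility goes back to Cheng \cite{Cheng} and Lafont--M\'etayer--Worytkiewicz \cite{LMW}. Our intervals $E_n$ are complicial versions of the finite stages of the walking equivalence of Hadzihasanovic--Loubaton--Ozornova--Rovelli \cite{HLOR}, from whom we take the use of separate left and right inverses. For strict $\omega$-categories, Henry and Loubaton \cite{HL} found an arrow that is invertible in every finite truncation without being coinductively invertible. Localizations defined by such notions of invertibility are studied in \cite{ORW1}. Lemma~\ref{witness} belongs to this circle of ideas, and we do not claim it as new.

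Our contribution is the convergence condition, its expression by the map $\kappa$, and the proofs that it is sufficient and cannot be dispensed with. The word ``Cauchy'' alludes to Lawvere \cite{Lawvere}. The results that we import, including the localization theorem of \cite{ORW1,GepnerHeine}, are stated in \S\ref{background}.

\section{The model structure for complete complicial sets}

We first recall what we need about complicial sets. We then introduce the new elementary anodyne extensions and show that they characterize the fibrant objects.

\subsection{Complicial sets and their localizations}\label{background}

We use the terminology of \cite[\S1]{OR}. For $0\le n\le\infty$, an \emph{$n$-complicial set} is a stratified simplicial set with the right lifting property against the complicial horn, thinness and saturation extensions, and against $\Delta[l]\to\Delta[l]_t$ for $l>n$. We say \emph{complicial set} when $n=\infty$, so saturation is always included.\footnote{The one-sided saturation extensions of \cite{OR} and the two-sided ones used in some of our references define the same objects; see \cite[Appendix~D]{RV}.}

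We write $\boxtimes$ for Verity's Gray pretensor product \cite{Verity}. Its underlying simplicial set is the cartesian product, it has unit $\Delta[0]$, and it preserves colimits in each variable.

\begin{thm}[\cite{Verity,OR,ORV}]\label{ORtheorem}
For $0\le n\le\infty$ there is a left proper combinatorial model structure on $\strat$ whose cofibrations are the monomorphisms and whose fibrant objects are the $n$-complicial sets. The extensions listed above detect the fibrations between fibrant objects. Both $\times$ and $\boxtimes$ are left Quillen bifunctors.
\end{thm}

\begin{notn}
Let $W_n$ be the class of weak equivalences of this model structure. We have $W_\infty\subset W_{n+1}\subset W_n$, and we set
\[
W_\omega:=\bigcap_{n<\infty}W_n .
\]
We call the model structure for $n=\infty$ the \emph{inductive} one, and homotopical terms refer to it unless we say otherwise. Let $\Comp$ be the $\infty$-category that it presents, and let $L_n$ be the reflection onto $\Comp_n\subset\Comp$. We put
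\[
\widehat X:=\lim_nL_nX\in\Comp .
\]
For a complicial set $X$, mapping spaces are given by $\Map(K,X)=\Hom(K\times\Delta[\bullet]^\sharp,X)$, and we put $X^\simeq:=\Map(\Delta[0],X)$. We say that $X$ is \emph{local} for $A\to B$ if $\Map(B,X)\to\Map(A,X)$ is an equivalence.
\end{notn}

\begin{rmk}\label{filtered}
Complicial sets and acyclic fibrations are defined by lifting against maps of finite stratified simplicial sets, so they are stable under filtered colimits. Using a projectively cofibrant replacement of a diagram, one sees that filtered colimits in $\strat$ are homotopy colimits. The formula for $\Map$ then shows that finite stratified simplicial sets are compact in $\Comp$.
\end{rmk}

The \emph{suspension} of $K$ is
\[
\Sigma K:=(K\boxtimes\Delta[1])\amalg_{K\boxtimes\partial\Delta[1]}\partial\Delta[1].
\]
As a functor to bipointed objects, $\Sigma$ has a right adjoint $(X,x,y)\mapsto X(x,y)$. The vertices of the \emph{hom} $X(x,y)$ are the edges from $x$ to $y$. For any map $j$, the map $\Sigma j$ is a cobase change of the $\boxtimes$-pushout-product of $j$ with $\partial\Delta[1]\to\Delta[1]$. Hence the adjunction is Quillen for every $n$, and $\Sigma$ preserves the monomorphisms in $W_\omega$.

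We count $X$ itself as its $0$-fold iterated hom. A complicial set has the right lifting property against $\Sigma^kj$ if and only if all its $k$-fold iterated homs have it against $j$. The same holds for locality.

The simplices of a complicial set $X$ whose faces of dimension at least $2$ are all marked form its \emph{underlying quasi-category}. The mapping spaces of this quasi-category are the spaces $X(x,y)^\simeq$, its maximal subgroupoid is $X^\simeq$, and its invertible edges are the marked ones. We write $\ho X$ for its homotopy category.

A strict $\omega$-category is \emph{gaunt} if its only invertible cells are identities. Its Roberts--Street nerve is then a complicial set; see \cite{HL}.

\begin{thm}[\cite{Loubaton}, with \cite{OR23}]\label{comparison}
The $\infty$-category $\Comp$ is equivalent to that of inductive $(\infty,\infty)$-categories. Under this equivalence, $\Comp_n$ corresponds to the $(\infty,n)$-categories, and the nerve of a gaunt $\omega$-category corresponds to that $\omega$-category. The functors $\Sigma$ and $X(x,y)$ correspond to the categorical suspension and the hom-categories.
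\end{thm}

Nothing below depends on the orientation conventions in this comparison. We record two standard properties of $(\infty,\infty)$-categories in complicial terms.

\begin{cor}\label{facts}
Let $X$ and $Y$ be complicial sets.
\begin{enumerate}
\item A map $X\to Y$ is a weak equivalence if $(-)^\simeq$ sends all the induced maps of iterated homs to equivalences.
\item The functor $\ho X\to\ho L_nX$ is essentially surjective. For $n\ge1$, the map $X(x,y)\to(L_nX)(x,y)$ exhibits its target as $L_{n-1}(X(x,y))$. In particular, $\ho X\to\ho L_nX$ is full for $n\ge1$.
\end{enumerate}
\end{cor}

\begin{proof}
The hypothesis of (1) gives, by induction on $k$, an equivalence on the spaces of $k$-cells, and these spaces detect equivalences. For (2) with $n\ge1$, regard $X$ as an $\infty$-category enriched in $(\infty,\infty)$-categories \cite{GepnerHaugseng,Goldthorpe}. As $L_{n-1}$ preserves finite products, $L_nX$ is obtained by applying $L_{n-1}$ to the hom-categories and then taking the Rezk completion. The latter is fully faithful and essentially surjective \cite[\S5]{GepnerHaugseng}. Finally, $L_0X$ is the classifying space of $X$, and each of its components contains a vertex of $X$.
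\end{proof}

The last imported result is used only to identify the homotopy theory that our model structure presents.

\begin{thm}[\cite{ORW1,GepnerHeine}; see also \cite{ORW3}]\label{ORWtheorem}
The functor $X\mapsto(L_nX)_n$, from $\Comp$ to the limit of the $\Comp_n$ along the functors $L_n$, has a fully faithful right adjoint. It therefore exhibits the coinductive $(\infty,\infty)$-categories as the localization of $\Comp$ at $W_\omega$.
\end{thm}

\subsection{Witnesses of invertibility}

An \emph{interval} is a stratified simplicial set with a distinguished edge, going from a vertex $0$ to a different vertex $1$. An edge of $X$ \emph{extends to} an interval $E$ if it is the image of the distinguished edge under some map $E\to X$. We write $E\vee E'$ for two intervals glued end to end.

\begin{defn}\label{cancellation}
Let $E$ be an interval, and let $u\colon x\to y$ and $v\colon y\to x$ be edges of a stratified simplicial set $X$. An \emph{$E$-cancellation} of $(u,v)$ consists of
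\begin{itemize}
\item a marked $2$-simplex $\tau$ with $d_2\tau=u$ and $d_0\tau=v$, and
\item a map $\alpha\colon E\to X(x,x)$ with $\alpha(0)=\id_x$ and $\alpha(1)=d_1\tau$.
\end{itemize}
Let $\Phi E$ be the stratified simplicial set that corepresents edges $f\colon x\to y$ and $g,h\colon y\to x$ together with $E$-cancellations of $(f,g)$ and of $(h,f)$. It is an interval with distinguished edge $f$.
\end{defn}

Concretely, one starts with two vertices and three edges, attaches two marked triangles along inner horns, and attaches two copies of $\Sigma E$ along $\Sigma\partial\Delta[1]$.

\begin{notn}
We put $E_0:=\Delta[1]$ and $E_{n+1}:=\Phi E_n$. These are finite stratified simplicial sets with two vertices. The distinguished edge $E_0\to E_1$ induces inclusions $E_n\subset E_{n+1}$, whose union $E_\infty$ satisfies $\Phi E_\infty\cong E_\infty$. An edge is \emph{coinductively invertible} if it extends to $E_\infty$.
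\end{notn}

\begin{lem}\label{witness}
Let $n$ be finite.
\begin{enumerate}
\item Both maps $\Delta[0]\to E_n$ lie in $W_n$. Hence an edge of a complicial set $X$ that extends to $E_n$ is invertible in $L_nX$.
\item An edge of a complicial set $X$ that is invertible in $L_{n+1}X$ extends to $E_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are clear for $n=0$. We assume them for $n$ and prove them for $n+1$.

(1) Let $Z$ be an $(n+1)$-complicial set. Its homs are $n$-complicial. So the space of maps $E_n\to Z(x,x)$ with prescribed endpoints is equivalent to the space of paths between these endpoints in $Z(x,x)^\simeq$. It follows that the fiber of
\[
\Map(E_{n+1},Z)\to\Map(\Delta[1],Z)
\]
over $f$ is the product of the space of left inverses and the space of right inverses of $f$ in the underlying quasi-category. This product is contractible if $f$ is invertible, and empty otherwise. Thus $\Map(E_{n+1},Z)$ is the space of invertible edges, which is equivalent to $Z^\simeq$ by evaluation at either vertex.

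(2) Let $f$ be invertible in $L_{n+2}X$. By Corollary~\ref{facts}(2), its inverse is represented by an edge $g$ of $X$. For either of the pairs $(f,g)$ and $(g,f)$, choose a marked triangle that composes it, with third edge $p\colon z\to z$. Then $\id_z$ and $p$ are isomorphic in $(L_{n+2}X)(z,z)\simeq L_{n+1}(X(z,z))$. By fullness, some edge $\id_z\to p$ of $X(z,z)$ is invertible in $L_{n+1}(X(z,z))$. This edge extends to $E_n$, which gives the required cancellation.
\end{proof}

A map out of $E_n$ thus witnesses invertibility up to depth $n$. Such witnesses can be composed, as the next proposition makes precise. Its proof is an explicit recursion starting from $T_0=\Delta[2]_t$, which we postpone to Appendix~\ref{appendix}.

\begin{prop}\label{triangles}
For every finite $n$ there are a finite stratified simplicial set $T_n$, an acyclic cofibration $E_n\vee E_n\to T_n$ and a map $c_n\colon E_n\to T_n$ with the following properties.
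\begin{enumerate}
\item There is a marked triangle in $T_n$ whose edges $01$, $12$ and $02$ are the distinguished edges of the first copy of $E_n$, of the second copy, and of $c_n$, respectively.
\item For $j=1,2$ there is a map $\pi_j\colon T_n\to E_n$ with $\pi_jc_n=\id$ that is the identity on the $j$-th copy of $E_n$ and is constant on the other copy.
\end{enumerate}
\end{prop}

\subsection{Complete complicial sets}

We now assemble the triangles $T_n$ into an infinite fan.

\begin{const}\label{fan}
Let $C:=E_0\vee E_1\vee E_2\vee\cdots$, with vertices $0,1,2,\dots$. Its $i$-th \emph{link} is the inclusion $f_i\colon E_i\to C$, which goes from $i$ to $i+1$. Let $C^+$ be obtained from $C$ by freely adjoining a vertex $\infty$ and, for all $i\ge0$,
\begin{itemize}
\item a \emph{leg} $\ell_i\colon E_i\to C^+$ going from $i$ to $\infty$, and
\item a map $t_i\colon T_i\to C^+$ that restricts to $(f_i,\ell_{i+1}|_{E_i})$ on $E_i\vee E_i$ and satisfies $t_ic_i=\ell_i$.
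\end{itemize}
We denote by $\kappa\colon C\to C^+$ the canonical map. The shape of $C^+$ is the following.
\[
\begin{tikzcd}[column sep=large]
0\ar[r,"f_0"]\ar[drr,"\ell_0"'] & 1\ar[r,"f_1"]\ar[dr,"\ell_1"] & 2\ar[r,"f_2"]\ar[d,"\ell_2"] & \cdots\\
&&\infty&
\end{tikzcd}
\]
\end{const}

\begin{lem}\label{kappa}
The map $\kappa$ is a monomorphism. A complicial set that is local for $\{0\}\to E_N$ for all sufficiently large finite $N$ is local for $\kappa$. In particular, $\Sigma^k\kappa$ lies in $W_\omega$ for all $k\ge0$.
\end{lem}

\begin{proof}
Let $F_N$ be obtained from $C$ by adjoining only the vertex $\infty$, the legs $\ell_i$ for $i\le N$, and the maps $t_i$ for $i<N$. Then $C^+=\colim_NF_N$.

We can build $F_N$ from right to left. First attach $E_N$ to $C$ at the vertex $N$. Then, for $i=N-1,\dots,0$, attach $T_i$ along $E_i\vee E_i$ and define $\ell_i$ to be $t_ic_i$. So $C\to F_N$ is a cobase change of $\{0\}\to E_N$ followed by an acyclic cofibration.

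The first two assertions follow by passing to the colimit, which is a homotopy colimit by Remark~\ref{filtered}. By Lemma~\ref{witness}(1), the second assertion applies to every $n$-complicial set with $n$ finite. Thus $\kappa\in W_\omega$, and the same holds for its suspensions.
\end{proof}

\begin{defn}\label{complete}
Let $E_\infty^t$ be obtained from $E_\infty$ by marking the distinguished edge. A complicial set is \emph{complete} if it has the right lifting property against
\begin{itemize}
\item the \emph{coinduction extensions} $\Sigma^kE_\infty\to\Sigma^kE_\infty^t$ for $k\ge0$, and
\item the \emph{convergence extensions} $\Sigma^k\kappa\colon\Sigma^kC\to\Sigma^kC^+$ for $k\ge0$.
\end{itemize}
We write $\Lambda_\omega$ for the set consisting of these maps and the complicial horn, thinness and saturation extensions.
\end{defn}

The convergence extensions express the following notion, which involves no choice of witnesses.

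\begin{defn}
Let $X$ be a complicial set. A sequence of arrows $f_i\colon x_i\to x_{i+1}$ in $\ho X$ is a \emph{Cauchy sequence} if, for every finite $n$, all but finitely many $f_i$ are invertible in $L_nX$. It \emph{converges} if there are arrows $\ell_i\colon x_i\to x$ in $\ho X$, with $\ell_{i+1}f_i=\ell_i$, such that for every finite $n$ all but finitely many $\ell_i$ are invertible in $L_nX$.
\end{defn}

\subsection{The model structure}

Here is the precise form of Theorem~A.

\begin{thm}\label{main}
There is a cartesian, left proper, combinatorial model structure on $\strat$ in which
\begin{itemize}
\item the cofibrations are the monomorphisms,
\item the fibrant objects are the complete complicial sets,
\item the class of weak equivalences is $W_\omega$, and
\item a map with fibrant target is a fibration if and only if it has the right lifting property against $\Lambda_\omega$.
\end{itemize}
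It presents the coinductive $(\infty,\infty)$-categories, and it is the left Bousfield localization of the inductive model structure at $\{\Sigma^k\kappa\mid k\ge0\}$. It is also the least localization that inverts the one map $\kappa$ and for which $\boxtimes$ is a left Quillen bifunctor.
\end{thm}

We call it the \emph{coinductive model structure}. The substance of the theorem lies in the following criterion, which we prove in \S\ref{proofcriterion}.

\begin{thm}\label{criterion}
For a complicial set $X$, the following conditions are equivalent.
\begin{enumerate}
\item $X$ is complete.
\item In every iterated hom of $X$, coinductively invertible edges are marked and Cauchy sequences converge.
\item The map $X\to\widehat X$ is an equivalence.
\item $X$ is local for all maps in $W_\omega$.
\item $X$ is local for $\Sigma^k\kappa$ for all $k\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
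The localization at the maps $\Sigma^k\kappa$ exists, and is left proper and combinatorial \cite[Theorem~4.7]{Barwick}. By Theorem~\ref{criterion}, its fibrant objects are the complete complicial sets, and they are local for $W_\omega$. So every map in $W_\omega$ is a weak equivalence of the localization. The converse holds because all $n$-complicial sets with $n$ finite are fibrant, by Lemma~\ref{kappa}. Theorem~\ref{ORWtheorem} now identifies the homotopy theory.

The pushout-product axioms for $\times$ and $\boxtimes$ hold for each $W_n$, and hence for their intersection. Any localization that satisfies the axiom for $\boxtimes$ and inverts $\kappa$ also inverts every $\Sigma^k\kappa$. This gives the last assertion.

It remains to describe the fibrations. A coinduction extension $A\to B$ is an isomorphism on underlying simplicial sets, so extensions along it are unique. If $Z$ is fibrant then so is each $Z^{\Delta[m]^\sharp}$, and therefore $\Map(B,Z)\to\Map(A,Z)$ is an isomorphism. Thus every map in $\Lambda_\omega$ is an acyclic cofibration of the localization. Conversely, suppose that a map with fibrant target has the right lifting property against $\Lambda_\omega$. Then its source is fibrant, and it is an inductive fibration by Theorem~\ref{ORtheorem}. A fibration between local objects remains a fibration after localization.
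\end{proof}

\subsection{The proof of the criterion}\label{proofcriterion}

The main implication is (2)$\Rightarrow$(3). Taking homs commutes with limits, so Corollary~\ref{facts}(2) gives an equivalence
\begin{equation}\label{homs}
\widehat X(x,y)\simeq\widehat{X(x,y)}\tag{$*$}
\end{equation}
under $X(x,y)$, for all vertices $x,y$ of $X$. The two halves of condition (2) will give the following two lemmas.

\begin{lem}\label{surjective}
If all Cauchy sequences in a complicial set $X$ converge, then $X^\simeq\to\widehat X^\simeq$ is surjective on components.
\end{lem}

\begin{proof}
Let $y$ be an object of $\widehat X$. We use the same letter for an object or arrow and for its images further down the tower. By Corollary~\ref{facts}(2) we can choose vertices $x_i$ of $X$ and isomorphisms $u_i\colon x_i\to y$ in $\ho L_{i+1}X$. By fullness we can choose edges $f_i\colon x_i\to x_{i+1}$ of $X$ with
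\[
u_{i+1}f_i=u_i\quad\text{in }\ho L_{i+1}X.
\]
Then $f_i$ is invertible in $L_{i+1}X$, so this is a Cauchy sequence. Let $\ell_i\colon x_i\to x$ exhibit its convergence.

In $\ho L_iX$, the arrows $f_j$ for $j\ge i$ are invertible, and so is $\ell_j$ for large $j$. Hence $\ell_i$ is invertible there, and we obtain an isomorphism
\[
v_i:=\ell_iu_i^{-1}\colon y\to x\quad\text{in }\ho L_iX .
\]
These isomorphisms are compatible, since in $\ho L_iX$ we have
\[
v_{i+1}=\ell_{i+1}u_{i+1}^{-1}=\ell_{i+1}f_iu_i^{-1}=v_i .
\]
The space of paths from $y$ to $x$ in $\widehat X^\simeq$ is the homotopy limit of the tower of spaces of paths from $y$ to $x$ in $(L_iX)^\simeq$. The $v_i$ form a compatible family of components of this tower. For any tower of spaces, the map $\pi_0\lim\to\lim\pi_0$ is surjective. So there is a path from $y$ to $x$.
\end{proof}

\begin{lem}\label{conservative}
Suppose that Cauchy sequences converge in all iterated homs of a complicial set $X$. Then every edge of $X$ that is invertible in $\widehat X$ is coinductively invertible.
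\end{lem}

\begin{proof}
By \eqref{homs} and Lemma~\ref{surjective}, the functor $\ho H\to\ho\widehat H$ is full for every iterated hom $H$ of $X$. Call an edge of $H$ \emph{good} if it is invertible in $\widehat H$.

For each $H$ and each good edge $f$ of $H$ we make the following choices. We choose an edge $g$ of $H$ that represents the inverse of $f$ in $\ho\widehat H$. For each of the pairs $(f,g)$ and $(g,f)$, we choose a marked triangle composing it, with third edge $p\colon z\to z$. The objects $\id_z$ and $p$ are isomorphic in $\widehat H(z,z)\simeq\widehat{H(z,z)}$. By fullness we can therefore choose a good edge $\id_z\to p$ of $H(z,z)$.

Now define maps $w_n(f)\colon E_n\to H$ by recursion on $n$, simultaneously for all good edges. Let $w_0(f):=f$. Let $w_{n+1}(f)$ consist of $f$, $g$, the two chosen triangles, and the maps $w_n$ of the two chosen good edges. By induction, $w_{n+1}(f)$ extends $w_n(f)$. So these maps define an extension of $f$ to $E_\infty$.
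\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
(1)$\Rightarrow$(2). The coinduction extensions give the first half of (2). Let $f_j\colon x_j\to x_{j+1}$ be a Cauchy sequence in an iterated hom $H$. Choose $N_0<N_1<\cdots$ such that $f_j$ is invertible in $L_{i+1}H$ whenever $j\ge N_i$. By Lemma~\ref{witness}(2), an edge representing the composite $x_{N_i}\to x_{N_{i+1}}$ extends to $E_i$. This defines a map $C\to H$, which extends to $C^+$.

By Proposition~\ref{triangles}(1), the distinguished edges of the legs form a cocone on the subsequence in $\ho H$. By Lemma~\ref{witness}(1), the $i$-th leg is invertible in $L_iH$. Composing with the arrows $f_j$ gives a cocone on the whole sequence that exhibits its convergence.

(2)$\Rightarrow$(3). Recall that a map of spaces is $0$-connective if it is surjective on components. It is $(m+1)$-connective if it is $0$-connective and induces $m$-connective maps on all path spaces. We show by induction on $m$ that $X^\simeq\to\widehat X^\simeq$ is $m$-connective for every $X$ that satisfies (2). The case $m=0$ is Lemma~\ref{surjective}.

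The space of paths from $x$ to $y$ in $X^\simeq$ is the union of those components of $X(x,y)^\simeq$ that consist of invertible edges, and likewise for $\widehat X$. By Lemma~\ref{conservative} and (2), an edge is invertible in $X$ if and only if it is invertible in $\widehat X$. So the map on path spaces is a base change of
\[
X(x,y)^\simeq\to\widehat X(x,y)^\simeq .
\]
This map is $m$-connective, by \eqref{homs} and the inductive hypothesis applied to $X(x,y)$. The induction is complete, so $X^\simeq\to\widehat X^\simeq$ is an equivalence. The same applies to all iterated homs of $X$, and (3) follows from \eqref{homs} and Corollary~\ref{facts}(1).

(3)$\Rightarrow$(4). Each $L_nX$ is local for $W_\omega$, and local objects are closed under limits.

(4)$\Rightarrow$(5). This follows from Lemma~\ref{kappa}.

(5)$\Rightarrow$(1). Let $H$ be an iterated hom of $X$. The map $\Map(C^+,H)\to\Map(C,H)$ is an acyclic Kan fibration, so $H$ has the right lifting property against $\kappa$.

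Define $\rho\colon C^+\to E_\infty$ to be constant at $0$ on $C$, the inclusion $E_i\subset E_\infty$ on the $i$-th leg, and $\pi_2$ followed by this inclusion on $T_i$. These prescriptions are compatible by Proposition~\ref{triangles}(2). Given $w\colon E_\infty\to H$, the map $w\rho$ agrees on $C$ with a constant map. By locality, it lies in the same component of $\Map(C^+,H)$ as that constant map. Restricting to the leg $\ell_0$, we see that the distinguished edge of $w$ lies in the same component of $\Map(\Delta[1],H)$ as a degenerate edge. It is therefore marked.
\end{proof}

\section{The model structures for complete precomplicial sets and spaces}

We carry the result over to the two presheaf categories of \cite{OR}. Theorems~B and~C of that paper, which also hold for $n=\infty$, provide left Quillen equivalences
\[
\spstrat\xrightarrow{\ \Real\ }\pstrat\xrightarrow{\ R\ }\strat
\]
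between combinatorial model structures whose cofibrations are the monomorphisms.

Here $R$ is the reflector. It preserves finite products, and its unit $Y\to RY$ is an acyclic fibration \cite[\S1]{OR}. The functor $\Real$ is the cocontinuous functor that sends the representable object at $([m]_{(t)},[k])$ to $\Delta[m]_{(t)}\times\Delta[k]^\sharp$. It is therefore restriction along $[m]_{(t)}\mapsto([m]_{(t)},[m])$. In particular it preserves products, and $\Real\circ p^*\cong\id$, where $p^*$ is the inclusion of the discrete presheaves.

\begin{thm}\label{prestratified}
There are cartesian model structures on $\pstrat$ and $\spstrat$, with the monomorphisms as cofibrations, in which
\begin{itemize}
\item a prestratified simplicial set is fibrant if and only if it has the right lifting property against $\Lambda_\omega$, and
\item a prestratified simplicial space is fibrant if and only if it is an $\infty$-precomplicial space that is local for all the maps $p^*\Sigma^k\kappa$.
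\end{itemize}
The functors $\Real$ and $R$ are left Quillen equivalences between these model structures and the coinductive model structure on $\strat$.
\end{thm}

\begin{proof}
Localize the two presheaf categories at the maps $\Sigma^k\kappa$ and $p^*\Sigma^k\kappa$, respectively. By \cite[Theorem~3.3.20]{Hirschhorn}, both functors remain left Quillen equivalences. All objects are cofibrant, so they preserve and reflect weak equivalences. They also preserve pushout-products, and hence both localizations are cartesian.

The second description of fibrant objects holds by construction. For the first, the unit $Y\to RY$ is an acyclic fibration, and so it has a section. Thus $Y$ and $RY$ have the right lifting property against the same monomorphisms. Both $R$ and the inclusion of $\strat$ preserve the acyclic cofibrations of the localized model structures. So $Y$ is fibrant if and only if $RY$ is fibrant in $\strat$, and Theorem~\ref{main} applies.
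\end{proof}

\section{The role of convergence}

The convergence extensions are infinite, and they adjoin new cells instead of marking old ones. This raises three questions.
\begin{enumerate}
\item Could they be replaced by invertibility conditions, or by finite extensions?
\item Are they needed in every dimension?
\item When do they hold automatically?
\end{enumerate}
One family of examples serves for all three.

\begin{const}
For $1\le d\le\infty$ we define a strict $d$-category with two objects $a$ and $b$. For each finite $k$ with $1\le k\le d$, and each ordered pair $(s,t)$ of parallel $(k-1)$-cells, it has exactly one non-identity $k$-cell $s\to t$. If $s=t$, it also has the identity. A composite of two $k$-cells is an identity if both are identities. Otherwise it is the non-identity cell with the required boundary.

The axioms hold by induction on the dimension: the two sides of each axiom have the same boundary, and one is an identity exactly when the other is. This category is gaunt. We write $G_d$ for its Roberts--Street nerve. It is a $d$-complicial set whose marked edges are degenerate.
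\end{const}

\begin{lem}\label{joined}
For finite $n$, every edge of $G_{n+1}$ extends to $E_n$. Every edge of $G_\infty$ extends to $E_\infty$.
\end{lem}

\begin{proof}
Call a complicial set \emph{$1$-joined} if there is an edge from any vertex to any other. Call it \emph{$(m+1)$-joined} if it is $1$-joined and its homs are $m$-joined. By Theorem~\ref{comparison}, $G_d$ is $m$-joined for all finite $m\le d$.

We claim that every edge $f$ of an $(n+1)$-joined complicial set extends to $E_n$. This is clear for $n=0$. For $n>0$, choose any edge $g$ in the opposite direction, marked triangles composing $(f,g)$ and $(g,f)$, and edges from the identities to the two composites. These last edges extend to $E_{n-1}$ by induction. For $G_\infty$, the same choices can be continued indefinitely, as in the proof of Lemma~\ref{conservative}.
\end{proof}

Let $P:=\prod_{1\le d<\infty}G_d$. Let $P_N\subset P$ be the full subobject, with the induced marking, on the vertices whose $d$-th coordinate is $a$ for all $d>N$. Both $P$ and $P_N$ are products of $d$-complicial sets with $d$ finite, so they are complete. The union $P_\infty:=\bigcup_NP_N$ is a complicial set, and is a full subobject of $P$.

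\begin{lem}\label{divergent}
There is a map $s\colon C\to P_\infty$ such that every extension $C^+\to P$ of $s$ sends $\infty$ to $(b,b,b,\dots)$. In particular, $P_\infty$ does not have the right lifting property against $\kappa$.
\end{lem}

\begin{proof}
We define $s$ on the $i$-th link. It is constant at $b$ in the coordinates $d\le i$, and constant at $a$ in the coordinates $d>i+1$. In the coordinate $i+1$ it is a map $E_i\to G_{i+1}$ going from $a$ to $b$, which exists by Lemma~\ref{joined}.

For any extension, the $d$-th coordinate of the leg $\ell_d$ is a map $E_d\to G_d$ that starts at $b$. Its distinguished edge is marked by Lemma~\ref{witness}(1), and hence degenerate. So the $d$-th coordinate of the image of $\infty$ is $b$.
\end{proof}

The answer to Question~(1) is negative.

\begin{thm}\label{nogo}
Let $S$ be a set of maps in $\strat$ that are all surjective on vertices, or that all have finite source and target. Then the full subcategory $\mathscr D\subset\Comp$ of objects local for $S$ is not equivalent to the $\infty$-category of coinductive $(\infty,\infty)$-categories.
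\end{thm}

\begin{proof}
The following property of an $\infty$-category is invariant under equivalence.
\begin{itemize}
\item[(F)] Every map from the terminal object to the colimit of a sequence $X_0\to X_1\to\cdots$ factors, up to homotopy, through some $X_N$.
\end{itemize}

We first show that the coinductive theory fails (F). By Remark~\ref{filtered}, the colimit there of the complete complicial sets $P_N$ is a coinductive fibrant replacement $Q$ of $P_\infty$. Since $P$ is complete, the inclusion $P_\infty\subset P$ extends to a map $Q\to P$. Since $Q$ is complete, the map $s$ of Lemma~\ref{divergent} extends to a map $C^+\to Q$. The image of $\infty$ is a vertex of $Q$ that maps to $(b,b,\dots)$ in $P$. It is therefore not equivalent to a vertex of any $P_N$.

We now show that $\mathscr D$ satisfies (F). By Remark~\ref{filtered}, $\Comp$ does. If $S$ consists of maps of finite objects, the same remark shows that $\mathscr D$ is closed under filtered colimits in $\Comp$, so $\mathscr D$ satisfies (F).

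Suppose instead that the maps in $S$ are surjective on vertices. Let $Y$ be local for $S$, and let $Y'\subset Y$ be the full subobject on a union of components of $Y^\simeq$. For $A\to B$ in $S$, the space $\Map(A,Y')$ is a union of components of $\Map(A,Y)$, and its preimage in $\Map(B,Y)$ is $\Map(B,Y')$. So $Y'$ is also local.

Apply this to the essential image $Y'$ of a reflection $X\to Y$ into $\mathscr D$. By the universal property of the reflection, the inclusion $Y'\subset Y$ has a homotopy section. Thus $X\to Y$ is essentially surjective. Colimits in $\mathscr D$ are reflections of colimits in $\Comp$, so $\mathscr D$ satisfies (F).
\end{proof}

We can also say exactly how close one gets with maps that are surjective on vertices. The only convergence extension that they miss is $\kappa$ itself.

\begin{prop}
The localization of the inductive model structure at the class of all maps in $W_\omega$ that are surjective on vertices exists and is cartesian. Its fibrant objects are the complicial sets whose homs $X(x,y)$ are all complete.
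\end{prop}

\begin{proof}
The class contains $\Sigma^k\kappa$ for $k\ge1$. By Theorem~\ref{criterion}, a complicial set $X$ is local for these maps if and only if its homs are complete. In that case $X\to\widehat X$ is fully faithful, by \eqref{homs}. So $X$ is equivalent to a full subobject of $\widehat X$, and $\widehat X$ is local for $W_\omega$. By the preceding proof, $X$ is local for the whole class. The localization is therefore the one at the set $\{\Sigma^k\kappa\mid k\ge1\}$. It is cartesian because the class is closed under products with arbitrary objects.
\end{proof}

The answer to Question~(2) is affirmative.

\begin{prop}\label{irredundant}
For every $k\ge0$ there is a complicial set that has the right lifting property against all coinduction extensions, and is local for $\Sigma^j\kappa$ for all $j\ne k$, but does not have the right lifting property against $\Sigma^k\kappa$.
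\end{prop}

\begin{proof}
Put $X_0:=P_\infty$, and let $X_m$ be a fibrant replacement of $\Sigma X_{m-1}$. By Theorem~\ref{comparison}, for $m\ge1$ the complicial set $X_m$ has two objects $0$ and $1$ up to equivalence. The full subobject on either equivalence class is contractible, and
\[
X_m(0,1)\simeq X_{m-1},\qquad X_m(1,0)=\varnothing .
\]
For $1\le N\le\infty$, the interval $E_N$ has edges in both directions between its two vertices. Every map $E_N\to X_m$ thus lands in one of the two contractible full subobjects. Hence $X_m$ is local for $\{0\}\to E_N$, and its coinductively invertible edges are marked. By Lemma~\ref{kappa}, it is local for $\kappa$.

Now consider the $j$-fold iterated homs of $X_k$ that are neither empty nor contractible. For $j<k$ they are equivalent to $X_{k-j}$, which we have just treated. For $j>k$ they are equivalent to iterated homs of $P$, so they are complete. For $j=k$ we obtain $P_\infty$. Its coinductively invertible edges are marked because this holds in $P$, and it fails to lift against $\kappa$ by Lemma~\ref{divergent}. So $X_k$ has the required properties.
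\end{proof}

Finally, Question~(3) has a simple partial answer. Under a finiteness hypothesis, the fibrant objects are detected by a walking equivalence alone, in line with the prediction of \cite{OR}.

\begin{prop}
A complicial set $X$ with finitely many simplices in each dimension has the right lifting property against all convergence extensions. It is therefore complete if and only if the coinductively invertible edges of its iterated homs are marked.
\end{prop}

\begin{proof}
The hypothesis passes to homs, so it suffices to treat $\kappa$. Fix a map $C\to X$, and recall the objects $F_N$ from the proof of Lemma~\ref{kappa}. The set of extensions to $F_N$ is finite, since $F_N$ is obtained from $C$ by attaching finitely many finite objects. It is nonempty: take $\ell_N$ to be constant, and extend along the acyclic cofibrations $E_i\vee E_i\to T_i$. The inverse limit of these finite nonempty sets is nonempty, and it is the set of extensions to $C^+$.
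\end{proof}

\begin{rmk}
The proposition applies to $G_\infty$, because its defining $\omega$-category has finitely many cells in each dimension and the orientals are finitely generated. By Lemma~\ref{joined}, $G_\infty$ has an unmarked coinductively invertible edge. So the coinduction extensions cannot be dropped from Definition~\ref{complete}, even though they are inverted by the localization at the convergence extensions.
\end{rmk}

\appendix

\section{Technical results on composing witnesses}\label{appendix}

This appendix constructs the triangles $T_n$. Write $\Delta[m]^1$ for the $m$-simplex in which exactly the degenerate edges and all simplices of dimension at least $2$ are marked. With this marking, an inner horn inclusion is a composite of cobase changes of complicial horn and thinness extensions. The spine inclusion is inner anodyne, so $\mathrm{Sp}[m]\to\Delta[m]^1$ is an acyclic cofibration.

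Call $(T,c)$ a \emph{composition} for an interval $E$ if it has the properties that Proposition~\ref{triangles} asserts of $(T_n,c_n)$. We first use a composition for $E$ to compose $E$-cancellations.

\begin{const}\label{composecancel}
Let $(T,c)$ be a composition for $E$, and let $X$ be a stratified simplicial set with edges
\[
x\xrightarrow{u}y\xrightarrow{u'}z\xrightarrow{v'}y\xrightarrow{v}x .
\]
Suppose given an \emph{outer} $E$-cancellation $(\tau,\alpha)$ of $(u,v)$ and an \emph{inner} $E$-cancellation $(\tau',\alpha')$ of $(u',v')$. Suppose also given a marked triangle $\sigma$ that composes either $(u,u')$ or $(v',v)$. We enlarge $X$ by three pushouts, keeping the name $X$ at each step.
\begin{enumerate}
\item Attach $\Delta[4]^1$ along the union of its spine and two triangles. The spine goes to $(u,u',v',v)$, the triangle $123$ goes to $\tau'$, and the appropriate one of the triangles $012$ and $234$ goes to $\sigma$. Call the new $4$-simplex $\theta$.
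\item Attach $E\boxtimes\Delta[3]^1$ along the source of the pushout-product of $\{0,1\}\to E$ and $\mathrm{Sp}[3]\to\Delta[3]^1$. Over the three edges of the spine, use the constant family at $u$, the family $\alpha'$, and the constant family at $v$. On $\{0\}\boxtimes\Delta[3]^1$ use $s_1\tau$, and on $\{1\}\boxtimes\Delta[3]^1$ use the face $0134$ of $\theta$. These agree on overlaps because $\alpha'(0)=\id_y$ and $\alpha'(1)=d_1\tau'$.

Restriction to the edge $03$ of $\Delta[3]^1$ gives a map $\beta\colon E\to X(x,x)$. It goes from $d_1\tau$ to the edge $04$ of $\theta$.
\item Attach $\Sigma T$ along the map $\Sigma(E\vee E)\to X$ given by $(\alpha,\beta)$. Restriction along $c$ gives a map $\gamma\colon E\to X(x,x)$. It goes from $\id_x$ to the edge $04$ of $\theta$.
\end{enumerate}
The face $024$ of $\theta$ and the map $\gamma$ form an $E$-cancellation of the edges $02$ and $24$ of $\theta$. We call it the \emph{composite cancellation}.
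\end{const}

\begin{lem}\label{steps}
Let $X\to X'$ be the enlargement of Construction~\ref{composecancel}.
\begin{enumerate}
\item The map $X\to X'$ is an acyclic cofibration.
\item Let $r\colon X\to Y$ send one of the two given cancellations, including its edges, to a vertex. Suppose that it sends $\sigma$ to the corresponding degeneracy of the remaining edge of its spine. Then $r$ extends to $X'$ in such a way that the composite cancellation has the same image as the other given cancellation.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the first step, the union of the spine and the two triangles is obtained from the spine by filling two inner horns. Its inclusion into $\Delta[4]^1$ is therefore acyclic, by two-out-of-three. The second step is a cobase change of an acyclic pushout-product. The third is acyclic because $\Sigma$ is left Quillen.

(2) We write monotone maps as lists of their values. Suppose that the inner cancellation becomes constant. Send $\theta$ to $r\tau$ precomposed with $(0,1,1,1,2)$. On $E\boxtimes\Delta[3]^1$, use the projection to $\Delta[3]^1$ followed by $s_1(r\tau)$. Then $\beta$ becomes constant, and on $\Sigma T$ we can use $r\alpha\circ\pi_1$. The composite cancellation goes to $(r\tau,r\alpha)$, since $\pi_1c=\id$.

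Suppose that the outer cancellation becomes constant. Send $\theta$ to $r\tau'$ precomposed with $(0,0,1,2,2)$. On $E\boxtimes\Delta[3]^1$, use the map to $E\boxtimes\Delta[1]$ induced by $(0,0,1,1)$, followed by $r\alpha'$. Then $\beta$ goes to $r\alpha'$, and on $\Sigma T$ we can use $r\alpha'\circ\pi_2$. The composite cancellation goes to $(r\tau',r\alpha')$, since $\pi_2c=\id$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{triangles}]
For $n=0$, take $T_0=\Delta[2]_t$, with $c_0$ the edge $02$ and with the two codegeneracies as $\pi_1$ and $\pi_2$.

Suppose that $(T_n,c_n)$ has been constructed. Let $f,g,h$ and $f',g',h'$ be the edges of Definition~\ref{cancellation} in the two copies of $E_{n+1}$ in $E_{n+1}\vee E_{n+1}$. Attach a marked triangle $\sigma$ along the inner horn $(f,f')$, and call its third edge $F$. Then apply Construction~\ref{composecancel} twice, with $E=E_n$ and the same $\sigma$:
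\begin{itemize}
\item to $(u,u',v',v)=(f,f',g',g)$, which gives an $E_n$-cancellation of a pair $(F,G)$, and
\item to $(u,u',v',v)=(h',h,f,f')$, which gives an $E_n$-cancellation of a pair $(H,F)$.
\end{itemize}
Let $T_{n+1}$ be the result. It is finite, and $E_{n+1}\vee E_{n+1}\to T_{n+1}$ is an acyclic cofibration by Lemma~\ref{steps}(1). The two composite cancellations define $c_{n+1}\colon E_{n+1}\to T_{n+1}$, with distinguished edge $F$. The triangle $\sigma$ gives property (1).

For property (2), start with the map $E_{n+1}\vee E_{n+1}\to E_{n+1}$ that is the identity on the $j$-th copy and constant on the other. Extend it by sending $\sigma$ to the corresponding degeneracy of the distinguished edge. In each application of Construction~\ref{composecancel}, one of the two given cancellations lies in the collapsed copy. Applying Lemma~\ref{steps}(2) twice gives $\pi_j\colon T_{n+1}\to E_{n+1}$ with $\pi_jc_{n+1}=\id$.
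\end{proof}

\end{document}
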